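\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\RR}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title[LDP for preferential attachment graphs]{Large deviations for the local structure of preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A large deviation principle is proved for the empirical distribution of neighborhoods in preferential attachment graphs, with any number $m$ of edges per vertex and with sublinear, linear or superlinear attachment. The rate function is identified, and includes the cost of condensation of edges on hubs. For affine attachment, the joint pressure of all degree counts is computed in closed form and is analytic. For $m\geq2$, the pressure of the degree correlations has a first-order phase transition.
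\end{abstract}

\maketitle

\section{Introduction and results}

The subject of this article is the probability that a preferential attachment graph looks atypical from a positive fraction of its vertices. These graphs, popularized by Barab\'asi and Albert \cite{BA}, are the standard models of growing networks. Many of the statistics computed for them, such as leaf counts, degree frequencies, degree correlations and the spectrum, are functions of the empirical distribution of neighborhoods. We prove a large deviation principle (LDP) for this distribution. Particular models are discussed in Subsection \ref{Models}.

Fix an integer $m\geq1$ and a function $f$ on $\{0,1,2,\ldots\}$ such that
\begin{equation}\label{f}
f_*\ :=\ \inf_k f(k)\ >\ 0\qquad\mbox{and}\qquad \frac{f(k)}{k}\ \to\ \gamma\in[0,\infty].
\end{equation}
When $\gamma=\infty$, assume also that $f$ is nondecreasing and that $f(k)/k$ is nondecreasing for large $k$. All power laws $f(k)=(k+\beta)^p$ with $p\geq0$ and $\beta>0$ are included. The graph $G_1$ is the single vertex $1$. To form $G_i$, vertex $i$ is added and sends $m$ directed edges, one after another. At step $(i,l)$, $1\leq l\leq m$, the head of the new edge is $v<i$ with probability
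\begin{equation}\label{rule}
\frac{f(\mbox{current in-degree of }v)}{S_{i,l}},
\end{equation}
where $S_{i,l}$ is the sum of the numerators over $v<i$.

The typical behavior is well understood in the main cases; see \cite{BRST,RTV} for the degrees, \cite{BBCS} for the local limit, and \cite{KR,OS} for nonlinear $f$. Much less is known about large deviations. For affine $f$ and $m=1$, Bryc, Minda and Sethuraman \cite{BMS} proved an LDP for the number of leaves and computed its pressure. They asked about higher order statistics, and observed that the partial differential equation for the joint pressure of several degree counts did not appear to have an explicit solution. Choi and Sethuraman \cite{CS} then proved a sample path LDP for the whole degree distribution, again for affine $f$ and $m=1$, and discovered a condensation term in the rate function. Their fixed-time rate is left as a variational problem, and they mention $m\geq 2$ as a possible extension. See also \cite{DMN} for linear trees, and \cite{DM} for the degree of a single vertex in a related model.

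For neighborhoods, the basic result is the LDP of Bordenave and Caputo \cite{BC} for Erd\H{o}s--R\'enyi graphs and uniform graphs with given degrees. It was extended to marked graphs in \cite{BOPR,DA,RY}. These models are static and exchangeable. Hirsch and M\"onch \cite{HM} treat a spatial preferential attachment model by contraction from its underlying Poisson process, which has no counterpart for \eqref{rule}. When $m\geq2$, the graph $G_n$ is not a tree and has no branching decomposition. We know of no earlier LDP for its neighborhoods, or even for its degree distribution.

Our main result is an LDP for the empirical neighborhood distribution of $G_n$, for every $m$ and every $f$ as above (Theorem \ref{T1}). It yields LDP's for the degree distribution and for the spectral measure (Corollary \ref{C1}). For affine $f$ and every $m$, we find the joint pressure of all degree counts as a single integral (Theorem \ref{T2}), which for $m=1$ answers the question in \cite{BMS}. This pressure is analytic. In contrast, when $m\geq2$ there is a phase transition as soon as the degrees at both ends of an edge are observed (Theorem \ref{T3}).

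The method is to count histories instead of controlling a Markov chain. Put
$$w(k)\ =\ f(0)f(1)\cdots f(k-1),\qquad a(k)\ =\ w(k)/k!,\qquad w(0)=a(0)=1.$$
The probability of a history is the product of $w$ over the final in-degrees, divided by $\prod S_{i,l}$. Once birth times are recorded, the denominator is governed by the local structure. Graphs with a given local structure are counted by matching half-edges of equal type, an idea taken from \cite{BC}. Three difficulties remain. Such a matching ignores the order of arrival; we restore the order using two small reservoirs of very old and very young vertices. Hubs of linear degree can occur at exponential cost, so exponential tightness fails and the local topology must be compactified. Finally, for superlinear $f$ a hub absorbs almost all later edges, and the time at which this happens enters the rate function.

Results are stated in Subsection \ref{Results}. Theorem \ref{T1} is proved in Section \ref{S2} for $\gamma<\infty$, and in Section \ref{S3} for $\gamma=\infty$, along with Corollary \ref{C1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S4} and \ref{S5}, and Section \ref{S6} lists some remaining questions.

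\subsection{Results}\label{Results}
We use the terminology of \cite{DZ}. All LDP's have speed $n$, and a rate function is good if its level sets are compact.

A \emph{network} is a directed multigraph in which each vertex $v$ has a birth time $t_v\in[0,1]$, finitely many in-edges numbered $1,\ldots,k_v$, and $d_v\leq m$ out-edges carrying distinct numbers from $\{1,\ldots,m\}$. These numbers are the \emph{ports} of $v$. Distances, components and cycles disregard orientation, and loops and double edges count as cycles. We regard $G_n$ as a network by putting $t_v=v/n$, giving the out-port $l$ to the edge created at step $(i,l)$, and numbering the in-edges of each vertex uniformly at random.

Two rooted connected networks are close in the local topology if large balls about their roots are isomorphic, by a map which preserves directions and ports and changes birth times only slightly. Weak convergence of laws for this topology is local weak convergence \cite{AL,BS}. Let $\M$ be the set of laws $\mu$ of rooted connected networks $(G,o)$ which are unimodular, that is, which obey the mass transport principle
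$$E_\mu\sum_v g(G,o,v)\ =\ E_\mu\sum_v g(G,v,o)\qquad\mbox{for Borel } g\geq0.$$
For finite $G$, let $U(G)\in\M$ be the law of the component of a uniformly chosen root. Our object is $U_n=U(G_n)$.

The \emph{truncation} $G^K$ is obtained by deleting each edge whose head has in-degree larger than $K$. Let $\mu^K$ be the law of the component of $o$ in $G^K$. We give $\M$ the following topology:
$$\mu_n\to\mu\quad\mbox{if}\quad \mu_n^K\to\mu^K\mbox{ locally weakly for every }K.$$
Then $\M$ is compact and metrizable (Lemma \ref{Ltop}). An edge into a vertex of diverging degree appears in the limit as a missing out-edge. Accordingly, define the \emph{condensate} and the \emph{total attachment weight} at time $t$ by
\begin{equation}\label{cs}
c_\mu(t)=E_\mu[m-d_o;\,t_o\leq t],\qquad s_\mu(t)=E_\mu[f(k_o(t));\,t_o\leq t]+\gamma c_\mu(t).
\end{equation}
Here $k_o(t)$ is the number of in-edges of $o$ whose tail is born by time $t$, and $\infty\cdot0=0$. Write $c_\mu=c_\mu(1)$. At measures with $c_\mu=0$, convergence in $\M$ is the same as local weak convergence (Lemma \ref{Ltop}).

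Call $\mu\in\M$ \emph{admissible} if $t_o$ is uniform on $[0,1]$ and, almost surely, $G$ is a tree in which the head of each edge is born strictly before its tail.

We now define an entropy. For $r\geq2$, give each vertex $v$ the \emph{color} $\max\{1,\lceil rt_v\rceil\}$. Lift directions, ports and colors to the universal covering tree of $G^r$; for admissible $\mu$, each component of $G^r$ is its own cover. The \emph{type} of a vertex is the ball of radius $r$ about a lift of it. The \emph{type} of an edge of $G^r$ is the subtree within distance $r-1$ of the endpoints of a lift, with that edge distinguished. For each $r$ there are finitely many types. Let $P_r(\alpha)$ be the $\mu$-probability that $o$ has type $\alpha$, and let $e_r(\xi)$ be the expected number of out-edges of $o$ with type $\xi$. Set
\begin{equation}\label{Sigma}
\Sigma_r(\mu)\ =\ -\sum_\alpha P_r(\alpha)\log P_r(\alpha)+\sum_\xi e_r(\xi)\log e_r(\xi)-\log r,
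\end{equation}
and $\Sigma(\mu)=\lim_{r}\Sigma_r(\mu)$. This is a version, with birth times, of the entropy of \cite{BC,DA}; its vertex-minus-edge form goes back to Bowen \cite{Bowen}. For admissible $\mu$ with $s_\mu(1)<\infty$, which is automatic if $\gamma<\infty$, define
\begin{equation}\label{J}
J(\mu)\ =\ m\int_0^1\log\frac{s_\mu(t)}{t}\,dt-\Sigma(\mu)-E_\mu\log a(k_o)-c_\mu\log(\gamma c_\mu).
\end{equation}
The last term is $0$ when $c_\mu=0$, and makes $J$ infinite when $\gamma=0<c_\mu$.

For $\gamma=\infty$ we need two more definitions. Let $\tau_\mu=\sup\{t:s_\mu(t)<\infty\}$. For $t>0$, let $\mu^{[t]}$ be the state at time $t$: condition on $t_o\leq t$, delete the vertices born after $t$, renumber the remaining in-ports in increasing order, and divide birth times by $t$. If $\mu$ is admissible and $t<\tau_\mu$, then $\mu^{[t]}$ is admissible and $s_{\mu^{[t]}}(1)=s_\mu(t)/t<\infty$.

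\begin{theorem}\label{T1}
For admissible $\mu$, the limit $\Sigma(\mu)$ exists in $[-\infty,\infty)$. The sequence $U_n$ satisfies the LDP in $\M$ with a good rate function $I$, which is infinite at non-admissible measures. For admissible $\mu$:

{\rm (a)} If $\gamma<\infty$, then $I(\mu)=J(\mu)$.

{\rm (b)} If $\gamma=\infty$, then $I(\mu)=\infty$ unless almost surely no vertex born after $\tau_\mu$ has an out-edge. In that case
$$I(\mu)\ =\ \sup_{0<t<\tau_\mu}tJ(\mu^{[t]}),$$
with $I(\mu)=0$ if $\tau_\mu=0$.
\end{theorem}

Let $\pi$ be the map which forgets directions, ports and birth times. Thus $\pi(U_n)$ is the usual empirical neighborhood distribution of the undirected graph. Put
$$\bar I(\nu)\ =\ \inf\{I(\mu):\ \pi(\mu)=\nu,\ c_\mu=0\}.$$

\begin{corollary}\label{C1}
{\rm (a)} If $\gamma=0$, then $\pi(U_n)$ satisfies the LDP in the local weak topology with good rate function $\bar I$.

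{\rm (b)} If $\gamma>0$, then in that topology the lower bound holds with $\bar I$ for open sets, and the upper bound for compact sets. No LDP with a good rate function holds there.

{\rm (c)} For every $\gamma$, the empirical in-degree distribution (in $\ell^1$) and the empirical spectral distribution of the undirected adjacency matrix (in the weak topology) satisfy LDP's with good rate functions, obtained from $I$ by contraction.
\end{corollary}

Next, consider affine attachment. After multiplying $f$ by a constant,
\begin{equation}\label{affine}
f(k)\ =\ \gamma k+\beta\qquad\mbox{with }\gamma\in\{0,1\}\mbox{ and }\beta>0.
\end{equation}
Let $R=1/\gamma\in\{1,\infty\}$. For a bounded real sequence $\la=(\la_k)_{k\geq0}$, put
$$\varphi_\la(x)\ =\ \sum_{k\geq0}a(k)e^{\la_k}x^k,\qquad 0\leq x<R.$$
In particular, $\varphi_0(x)=(1-x)^{-\beta}$ if $\gamma=1$, and $\varphi_0(x)=e^{\beta x}$ if $\gamma=0$.

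\begin{theorem}\label{T2}
Under \eqref{affine}, for every $m\geq1$ and bounded $\la$, the pressure $\La(\la)=\lim_n n^{-1}\log E\exp\{\sum_{v=1}^n\la_{k_v}\}$ exists and equals
\begin{equation}\label{pressure}
\La(\la)\ =\ -m\log\left(\frac{\beta+\gamma m}{m}\int_0^R\frac{dx}{\varphi_\la(x)^{1/m}}\right).
\end{equation}
It is real analytic in any finite set of the variables. The rate function of the empirical in-degree distribution is
$$I_{\deg}(p)\ =\ \sup_\la\Big\{\sum_k\la_kp_k-\La(\la)\Big\},$$
the supremum being over finitely supported $\la$.
\end{theorem}

\begin{remark}
For $m=1$, the integral in \eqref{pressure} is the one which locates the dominant singularity for a variety of increasing trees in Bergeron, Flajolet and Salvy \cite{BFS}. Their argument decomposes a tree at its root, and does not extend to $m\geq2$.
\end{remark}

Finally, we turn to degree correlations. Let $D_1=\{0,m+1\}$ and $D_2=\{1,m+2\}$. Let $mnX^j_n$ be the number of edges of $G_n$ both of whose endpoints have in-degree in $D_j$, and put $X_n=(X^1_n,X^2_n)$. Write $\eta(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$.

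\begin{theorem}\label{T3}
Assume \eqref{affine} and $m\geq2$. Then $X_n$ satisfies the LDP with a good rate function $\Psi$ such that, for $0\leq\theta\leq1$,
\begin{equation}\label{split}
\Psi(\theta,1-\theta)\ =\ \theta\Psi(1,0)+(1-\theta)\Psi(0,1)+(m-1)\eta(\theta)\ <\ \infty.
\end{equation}
Consequently, neither $\Psi$ nor $I$ is convex, and the pressure $\lim_n n^{-1}\log E e^{n\langle\la,X_n\rangle}$, which exists on $\RR^2$, fails to be differentiable at some point.
\end{theorem}

The term $(m-1)\eta(\theta)$ is the cost of splitting into two communities. A term of the same form appears in the ergodic decomposition of Bowen's entropy \cite{Seward}.

\subsection{Applications to random graph models}\label{Models}

\subsubsection{Barab\'asi--Albert graphs}
Attachment proportional to the total degree plus $\delta$, for $\delta>-m$, corresponds to $f(k)=k+\beta$ with $\beta=m+\delta$. This is the sequential model of \cite{BBCS}, except for the initial weight of vertex $1$. That difference changes probabilities by at most a power of $n$, and so does not affect the results. Here $s_\mu(t)=(m+\beta)t$, and for admissible $\mu$,
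$$I(\mu)\ =\ m\log(m+\beta)-\Sigma(\mu)-E_\mu\log\binom{k_o+\beta-1}{k_o}-c_\mu\log c_\mu.$$
For $\delta=0$, the partial derivatives of \eqref{pressure} at $\la=0$ are the familiar frequencies $2m(m+1)/[d(d+1)(d+2)]$ of the degrees $d=k+m$ \cite{BRST}. If also $m=2$, the number of vertices of degree two has pressure
$$-2\log\Big(2\int_0^1\frac{u\,du}{\sqrt{1+(e^{\la_0}-1)u^2}}\Big)\ =\ 2\log\frac{1+e^{\la_0/2}}{2}.$$
Its rate function is therefore $2(\log2-\eta(x))$ on $[0,1]$.

\subsubsection{Preferential attachment and recursive trees}
Take $m=1$, $f(k)=k+\beta$, and $\la_k=0$ for $k\geq1$. The substitution $(1-x)^\beta=(e^s-1)/(e^{\la_0}-1)$ turns \eqref{pressure} into the leaf pressure of \cite[Theorem 1.1]{BMS}, whose parameter $\alpha$ equals $1+1/\beta$. For $f\equiv1$ we recover their formula $\log[(e^{\la_0}-1)/\la_0]$ for uniform recursive trees.

\subsubsection{Nonlinear attachment}
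For $f(k)=(k+\beta)^p$, Theorem \ref{T1} gives a large deviation form of the trichotomy in \cite{KR}. If $p<1$, condensation is superexponentially unlikely. If $p=1$, any fraction of the edges may condense at finite cost. If $p>1$, a history of finite cost has no condensate before a time $\tau_\mu$, and after that time almost all edges go to hubs.

\section{Proof of Theorem \ref{T1}: Case $\gamma<\infty$}\label{S2}

The estimates of this section are proved for all $\gamma\in[0,\infty]$, as they are needed again in Section \ref{S3}. The letter $C$ denotes constants independent of $n$. By mass transport, every $\mu\in\M$ satisfies
\begin{equation}\label{mean}
E_\mu k_o\ =\ m-c_\mu,\qquad \mu(k_o>K)\ \leq\ m/K.
\end{equation}
If $\gamma<\infty$, then $a(k)^{1/k}\to\gamma$. If $\gamma=\infty$, then $\log a(k)$ is bounded below, and $\log a(k)\leq k\log(f(k)/k)=o(f(k))$ for large $k$. In either case, $E_\mu\log a(k_o)\in[-\infty,\infty)$ when $s_\mu(1)<\infty$.

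Let $\Hn$ be the set of possible values of the network $G_n$. Since in-edges are numbered at random,
\begin{equation}\label{law}
\Pr(G_n=G)\ =\ \prod_{v=1}^na(k_v)\Big/\prod_{i=2}^n\prod_{l=1}^mS_{i,l}\qquad\mbox{for }G\in\Hn.
\end{equation}
For $A\subset\Hn$, put $W(A)=n^{-mn}\sum_{G\in A}\prod_va(k_v)$. For sets $A_n\subset\Hn$, possibly empty, write $A_n\to\mu$ if $U(G)\to\mu$ uniformly over $G\in A_n$. When $\gamma=\infty$, we will refer to the conditions
\begin{gather}
\sup_{G\in A_n}\sum_vf(k_v)\ =\ O(n),\label{B}\\
\lim_{K\to\infty}\limsup_{n\to\infty}\sup_{G\in A_n}\frac1n\sum_{v:\,k_v>K}f(k_v)\ =\ 0.\label{UI}
\end{gather}
Note that \eqref{UI} implies \eqref{B}. The main step is the following count.

\begin{proposition}\label{Pcount}
Let $\mu$ be admissible with $s_\mu(1)<\infty$, and put
$$\Phi(\mu)\ =\ E_\mu\log a(k_o)+c_\mu\log(\gamma c_\mu)-m.$$

{\rm (a)} If $A_n\to\mu$, and \eqref{B} holds when $\gamma=\infty$, then
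$$\limsup_n n^{-1}\log W(A_n)\ \leq\ \liminf_r\Sigma_r(\mu)+\Phi(\mu).$$

{\rm (b)} There are sets $A_n\to\mu$, satisfying \eqref{UI} when $\gamma=\infty$, such that
$$\liminf_n n^{-1}\log W(A_n)\ \geq\ \limsup_r\Sigma_r(\mu)+\Phi(\mu).$$
\end{proposition}

For $f(k)=k+1$ we have $a\equiv1$, $\Phi(\mu)$ is finite, and $W(\Hn)\leq C^n$ by \eqref{law}. This case of the proposition shows that $\Sigma(\mu)$ exists in $[-\infty,\infty)$ for every admissible $\mu$. Since $\Sigma_r$ does not depend on $f$, no indeterminate sum then arises for other $f$.

\subsection{Preliminary estimates}

\begin{lemma}\label{Ltop}
The space $\M$ is compact and metrizable. Local weak convergence implies convergence in $\M$. Conversely, if $\mu_n\to\mu$ in $\M$ and $c_\mu=0$, then $\mu_n\to\mu$ locally weakly.
\end{lemma}

\begin{proof}
Truncation is continuous in the local topology, and $\mu^K\to\mu$ locally weakly as $K\to\infty$. This gives metrizability and the second assertion.

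Rooted connected networks with in-degrees at most $K$ form a compact space. Hence any sequence $\mu_n$ has a subsequence along which $\mu_n^K\to\nu_K$ for each $K$. Since $(G^{K+1})^K=G^K$, we have $(\nu_{K+1})^K=\nu_K$. By Kolmogorov's theorem there are random rooted networks $H_K$ with laws $\nu_K$ such that $H_K$ is the component of the root in $(H_{K+1})^K$. They increase with $K$, and a vertex which has an in-edge in $H_K$ acquires no more later. So their union is a network, and its law $\mu$ satisfies $\mu^K=\nu_K$. Unimodularity is preserved by truncation and by local weak limits, so $\mu\in\M$.

For the last assertion, call a vertex damaged if it is an endpoint of an edge deleted in $G^K$. By mass transport, the root is damaged with $\mu_n$-probability at most $2(m-E_{\mu_n^K}k_o)$. As $c_\mu=0$, this bound tends to $2E_\mu[k_o;k_o>K]$. Let $B_h$ denote a ball of radius $h$. If $B_h(G,o)\neq B_h(G^K,o)$, then $B_h(G^K,o)$ contains a damaged vertex $u$. If also $|B_{2h}(G^K,o)|\leq L$, then $|B_h(G^K,u)|\leq L$. Let each damaged $u$ with the latter property send unit mass to each vertex of $B_h(G^K,u)$. We obtain
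$$\limsup_n\mu_n\big(B_h(G,o)\neq B_h(G^K,o)\big)\ \leq\ 2LE_\mu[k_o;k_o>K]+\mu\big(|B_{2h}(G,o)|>L\big).$$
Now let $K\to\infty$ and then $L\to\infty$.
\end{proof}

We will use the following union bound. Suppose that some steps of the construction are declared special, according to the history up to and including that step, and that each step is special with conditional probability at most $p\leq1$. Then
\begin{equation}\label{special}
\Pr(\mbox{at least $\theta n$ steps are special})\ \leq\ 2^{mn}p^{\theta n}.
\end{equation}

\begin{lemma}\label{Ladm}
If $A_n\to\mu$ and $\mu$ is not admissible, then $n^{-1}\log\Pr(G_n\in A_n)\to-\infty$.
\end{lemma}

\begin{proof}
We may assume that infinitely many $A_n$ are nonempty. Then under $\mu$, the time $t_o$ is uniform and no head is born after its tail. So with positive probability there is either an edge whose endpoints have equal birth times, or a cycle. Note that at a step $(i,l)$ with $i>\theta n/m$, a given vertex of current in-degree at most $K$ is chosen with probability at most $C/n$, where $C$ depends on $\theta$ and $K$. At most $\theta n$ steps have $i\leq\theta n/m$.

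In the first case, there are $K$ and $\theta>0$ with the following property. For each $\delta>0$ and all large $n$, every $G\in A_n$ has at least $2\theta n$ edges $i\to v$ in $G^K$ with $i-v<\delta n$. Then \eqref{special} applies with $p=C\delta$, and $\delta$ is arbitrary.

In the second case, for some $K$ and $\ell$, a positive fraction of the vertices of each $G\in A_n$ lie on cycles of $G^K$ of length at most $\ell$. Degrees in $G^K$ are at most $K+m$. So for some $\theta>0$, at least $2\theta n$ edges are the last edge to be created in such a cycle. When such an edge $i\to v$ is created, $v$ has in-degree at most $K$ and lies within distance $\ell$ of $i$ in the $K$-truncation of the current graph. There are boundedly many such $v$, so \eqref{special} applies with $p=C/n$.
\end{proof}

\begin{lemma}\label{Lnorm}
Let $\mu$ be admissible and $A_n\to\mu$. Uniformly over $G\in A_n$,
\begin{equation}\label{Slsc}
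\liminf_n S_{\lceil nt\rceil,l}/n\ \geq\ s_\mu(t)\qquad\mbox{for each }0<t<1\mbox{ and }1\leq l\leq m.
\end{equation}
If $s_\mu(1)<\infty$, then also
\begin{equation}\label{Sint}
\liminf_n\frac1n\sum_{i,l}\log\frac{S_{i,l}}{n}\ \geq\ m\int_0^1\log s_\mu(t)\,dt.
\end{equation}
If $\gamma<\infty$ or \eqref{UI} holds, the average in \eqref{Sint} converges to the right side.
\end{lemma}

\begin{proof}
It suffices to consider one graph from each $A_n$, along a subsequence. Call a vertex heavy if its final in-degree exceeds $K$. There are at most $mn/K$ heavy vertices, and they have in-degree zero in $G^K$. By unimodularity, $\mu$-almost surely no vertex is born exactly at time $t$. So the convergence $U(G^K)\to\mu^K$ has two consequences at step $(\lceil nt\rceil,l)$. The other vertices contribute
$$E_\mu[f(k_o(t));\,t_o\leq t,\,k_o\leq K]+O(1/K)+o(1)$$
to $S_{\lceil nt\rceil,l}/n$. The number of edges already attached to heavy vertices, divided by $n$, tends to $mt-E_\mu[k_o(t);k_o\leq K]$. By mass transport, this decreases to $c_\mu(t)$ as $K\to\infty$.

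For finite $\gamma'<\gamma$, and for $\gamma'=0$, we have $f(k)\geq\gamma'k-C$. Sum this over the heavy vertices, and let $n\to\infty$, $K\to\infty$ and $\gamma'\to\gamma$ in turn. This gives \eqref{Slsc}. If $\gamma<\infty$, the bound $f(k)\leq\gamma''k+C$ for $\gamma''>\gamma$ gives the matching upper limit. If $\gamma=\infty$ and \eqref{UI} holds, the heavy vertices are negligible since $f$ is nondecreasing, and the upper limit is again at most $s_\mu(t)$.

Finally, $S_{i,l}\geq f_*(i-1)$, and $S_{i,l}\leq Cn$ under either additional hypothesis. The remaining claims follow from Fatou's lemma and dominated convergence.
\end{proof}

\subsection{Upper bound}
We prove Proposition \ref{Pcount}(a). Fix $r$, and let $c_r=m-E_\mu[k_o;k_o\leq r]$, which decreases to $c_\mu$. Write $\Ent$ for Shannon entropy.

The type of a vertex determines the type of the edge at each of its ports in $G^r$. For a law $Q$ on vertex types, let $e_Q(\xi)$ be the mean number of out-ports of type $\xi$ at the root. Almost surely under $\mu$, no birth time is a multiple of $1/r$. Therefore the empirical law $Q$ of vertex types converges to $P_r$, uniformly over $G\in A_n$. The number of possible $Q$ is polynomial in $n$, so we fix one. A network $G$ is then specified by three choices.

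First, choose the type of each vertex. Colors are prescribed, so the number of choices is a product of $r$ multinomial coefficients. It is at most $\exp\{n(\Ent(P_r)-\log r)+o(n)\}$.

Second, for each $\xi$, match the out-ports of type $\xi$ with the in-ports of type $\xi$. There are $\prod_\xi(ne_Q(\xi))!$ choices, and they determine $G^r$.

Third, restore the $q=m(n-1)-n\sum_\xi e_Q(\xi)=c_rn+o(n)$ deleted edges, whose out-ports are now known. Choose the set of vertices of in-degree larger than $r$, which has at most $mn/r$ elements. Choose their in-degrees, which form a composition of $q\leq mn$. Then match the ports. The number of choices is at most
$$q!\,\Big(\sum_{j\leq mn/r}\binom{mn}{j}\Big)^2\ \leq\ q!\,e^{2mn\,\eta(1/r)}.$$

By Stirling's formula, and because the arguments of the factorials add up to $m(n-1)$,
$$q!\prod_\xi(ne_Q(\xi))!\ =\ n^{mn}\exp\Big\{n\Big(\sum_\xi e_r(\xi)\log e_r(\xi)+c_r\log c_r-m\Big)+o(n)\Big\}.$$
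The vertices with $k_v\leq r$ contribute $\exp\{nE_\mu[\log a(k_o);k_o\leq r]+o(n)\}$ to $\prod_va(k_v)$. The others contribute at most $e^{n\chi_r+o(n)}$, where
$$\chi_r=c_r\log\sup_{k>r}a(k)^{1/k}\ \ \mbox{ if }\gamma<\infty,\qquad \chi_r=C\sup_{k>r}\frac{\log^+a(k)}{f(k)}\ \ \mbox{ if }\gamma=\infty,$$
and $C$ comes from \eqref{B}. Altogether, $\limsup_nn^{-1}\log W(A_n)$ is at most
$$\Sigma_r(\mu)+E_\mu[\log a(k_o);k_o\leq r]+c_r\log c_r+\chi_r-m+2m\,\eta(1/r).$$
Recall that $c_\mu=0$ if $\gamma=\infty$. In all cases $\limsup_r(c_r\log c_r+\chi_r)\leq c_\mu\log(\gamma c_\mu)$, and the claim follows as $r\to\infty$. \qed

\subsection{Lower bound}
We prove Proposition \ref{Pcount}(b). We may assume that $\Phi(\mu)$ and $\limsup_r\Sigma_r(\mu)$ both exceed $-\infty$, since otherwise empty sets will do. With $c=c_\mu$, either $c=0$, or $c>0$ and $0<\gamma<\infty$. We let $n\to\infty$ first and $r\to\infty$ afterwards. The symbol $o_r(1)$ denotes a quantity that tends to zero in this iterated limit, uniformly over the graphs considered.

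\medskip
{\it Step 1.} We replace $P_r$ by a rational law. Call an edge \emph{flat} if its endpoints have the same color. The expected number of flat out-edges at $o$ is at most the expected number of edges $o\to u$ with $t_o-t_u\leq1/r$. This is $o_r(1)$ by admissibility. Under $\mu$, the head of any other edge has a smaller color than its tail.

The vector $P_r$ solves a finite linear system with rational coefficients: each color has mass $1/r$, and, by mass transport, the mean numbers of in-ports and out-ports of each type at the root are equal. So $P_r$ is a limit of rational solutions with the same support. Choose such a solution $Q$, within $1/r$ of $P_r$ in total variation, and so close that each of the following changes by at most $1/r$: the expression \eqref{Sigma}, the mean numbers of flat and of missing out-edges at the root, and the means of $\log a(k)$ and of $f(k)1_{\{k>K\}}$, for all $K$, where $k\leq r$ is the in-degree of the root. Let $b$ and $c'$ be the mean numbers of flat and of missing out-edges under $Q$. Then
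$$b\ =\ o_r(1),\qquad c'\ =\ c+o_r(1).$$

\medskip
{\it Step 2.} We build networks with type law $Q$, ignoring the order of arrival. Let $N$ be large, with all $NQ(\alpha)/m$ integers. Give the vertices $v=1,\ldots,N$ the birth times $v/N$. Assign types $\alpha_v$ consistent with their colors and with empirical law $Q$. For each $\xi$, match the out-ports of type $\xi$ to the in-ports of type $\xi$. This produces a network $H$ with in-degrees at most $r$.

The type of $v$ in $H$ is $\alpha_v$. To see this, we show by induction on $j\leq r$ that the two agree to depth $j$ for all $v$. The case $j=0$ is clear. Let $j<r$, and let a port of $v$ be matched to a port of $u$. The branch at $v$ through this port, to depth $j+1$, consists of the edge and the depth $j$ ball at $u$ with the returning branch removed. By the inductive hypothesis, it can be read from $\alpha_u$. As $j\leq r-1$, it is part of the edge type, which is the same at the two matched ports. Hence it agrees with the corresponding branch of $\alpha_v$. In particular, different choices give different networks.

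Fix the types and choose the matchings uniformly. Each edge type that occurs has order $N$ ports, so any $j$ given pairs of ports are all matched with probability $O(N^{-j})$. The expected number of cycles of length at most $2r+1$ is therefore bounded in $N$. Let $\mathcal N$ be the set of the networks $H$ with at most $\sqrt N$ such cycles. For large $N$ it contains at least half of all choices. As $\sum_\xi e_Q(\xi)=m-c'$, Stirling's formula gives
\begin{equation}\label{countN}
|\mathcal N|\ \geq\ N^{(m-c')N}\exp\{N(\Sigma_r(\mu)-m+c+o_r(1))\}.
\end{equation}

\medskip
{\it Step 3.} We now turn these networks into elements of $\Hn$. Put
$$\eps\ =\ b+1/r+c'1_{\{c=0\}}\ =\ o_r(1).$$
Given $n$, take the largest $N$ as in Step 2 with $N(1+b/m+\eps)\leq n$. Let $n_0=n-N-bN/m$, so that $n_0\geq\eps N$ and $n_0=\eps N+O(1)$ for fixed $r$. Call the first $n_0$ vertices \emph{old}, the next $N$ \emph{middle}, and the last $bN/m$ \emph{young}. Place a copy of $H\in\mathcal N$ on the middle vertices, in order, and proceed as follows.

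\smallskip\noindent
A. Remove the $bN$ flat edges. All remaining edges point to earlier vertices. Match the $bN$ out-ports of the young vertices to the freed in-ports, in any way. The middle vertices now have the same in-degrees as in $H$.

\smallskip\noindent
B. Go through the out-ports of the old vertices $2,\ldots,n_0$ in order, then the out-ports freed in A, and then, if $c=0$, the missing out-ports of $H$. Attach each one to any earlier old vertex whose current in-degree is less than $2m+2$. Let $q\leq\eps N$ be the number of middle out-ports treated here.

\smallskip\noindent
C. If $c>0$, attach the $c'N$ missing out-ports of $H$ to vertex $1$.

\smallskip\noindent
Finally, number the in-edges of the old vertices in any way. The result belongs to $\Hn$. Let $A_{n,r}$ be the set of networks so obtained.

\medskip
{\it Step 4.} We estimate $W(A_{n,r})$. From $G\in A_{n,r}$ we recover $H$ by naming, for each of the $bN$ in-ports reached from a young vertex, the out-port formerly attached to it. Thus each $G$ arises at most $(mN)^{bN}$ times. There are $(bN)!$ choices in A, and
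\begin{equation}\label{fA}
(bN)!/(mN)^{bN}\ =\ e^{No_r(1)}.
\end{equation}
The young vertices have weight $a(0)=1$. The middle vertices have total weight
\begin{equation}\label{fM}
\exp\{N(E_\mu\log a(k_o)+o_r(1))\}.
\end{equation}

Summing over the numberings at an old vertex replaces $a(k_v)$ by $w(k_v)$. Each edge attached in B multiplies $\prod w(k_v)$ by at least $f_*$. When the old vertex $i$ is treated, fewer than $m(i-1)$ edges have been placed in B, so at least $(i-1)/2$ heads are allowed. When a middle out-port is treated, fewer than $(m+1)n_0$ edges have been placed, so at least $n_0/2$ heads are allowed. Hence B contributes a factor of at least
\begin{equation}\label{fB}
\prod_{i=2}^{n_0}\Big(\frac{f_*(i-1)}2\Big)^m\Big(\frac{f_*n_0}2\Big)^q\ =\ N^{mn_0+q}e^{No_r(1)},
\end{equation}
since $\eps\log\eps=o_r(1)$. If $c>0$, then C contributes, for some $k\leq2m+2$, the factor
\begin{equation}\label{fC}
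\frac{w(k+c'N)}{w(k)}\ =\ (c'N)!\,\gamma^{c'N}e^{o(N)}\ =\ N^{c'N}\exp\{N(c\log(\gamma c)-c+o_r(1))\}.
\end{equation}

Multiply \eqref{countN}--\eqref{fC}, omitting \eqref{fC} when $c=0$. In both cases the total power of $N$ is $mN+bN+mn_0=mn$. Since $N/n=1+o_r(1)$,
\begin{equation}\label{Wr}
n^{-1}\log W(A_{n,r})\ \geq\ (1+o_r(1))\big(\Sigma_r(\mu)+\Phi(\mu)\big)+o_r(1).
\end{equation}

\medskip
{\it Step 5.} We check the local statistics. Fix $K$ and $h$, and let $r>K+h$. For all but $o(N)$ vertices $v$ of $H$, the ball of radius $r$ about $v$ is a tree. For these $v$, the colored ball $B_h(H^K,v)$ is a function of $\alpha_v$. The same function of the type of $o$ gives $B_h(G^K,o)$ under $\mu$, because $(G^r)^K=G^K$.

Now let $G\in A_{n,r}$ be built from $H$. For large $n$, the edges added in C are absent from $G^K$. Since middle in-degrees are unchanged, $G^K$ and the copy of $H^K$ differ in $O(\eps n)$ vertices and edges. Both have degrees at most $K+m$, so only $O(\eps n)$ balls of radius $h$ are affected. Also, a middle vertex of color $j$ in $H$ has birth time $j/r+O(\eps)$ in $G$. Thus, for each bounded continuous function of the ball of radius $h$, its means under $U(G)^K$ and $\mu^K$ differ by $o_r(1)$. In any metric for $\M$, then,
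\begin{equation}\label{close}
\sup_{G\in A_{n,r}}\operatorname{dist}(U(G),\mu)\ =\ o_r(1).
\end{equation}
If $\gamma=\infty$, then $c=0$, so for $K\geq2m+2$ only middle vertices can have $k_v>K$. Therefore
\begin{equation}\label{tail}
\frac1n\sum_{v:\,k_v>K}f(k_v)\ \leq\ E_\mu[f(k_o);k_o>K]+\frac1r,
\end{equation}
and $E_\mu f(k_o)<\infty$ by assumption.

\medskip
{\it Step 6.} Let $r(n)\to\infty$ sufficiently slowly, through values along which $\Sigma_r(\mu)$ tends to its upper limit. By \eqref{Wr}, \eqref{close} and \eqref{tail}, the sets $A_n=A_{n,r(n)}$ have the required properties. \qed

\subsection{Conclusion of the proof for $\gamma<\infty$}
To prove the LDP it is enough to show, for every $\mu\in\M$, that
\begin{align}
\limsup_nn^{-1}\log\Pr(G_n\in A_n)\ &\leq\ -I(\mu)&&\mbox{whenever }A_n\to\mu,\label{UB}\\
\liminf_nn^{-1}\log\Pr(U_n\in O)\ &\geq\ -I(\mu)&&\mbox{for each neighborhood $O$ of $\mu$.}\label{LB}
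\end{align}
Indeed, by a diagonal argument, the upper and lower exponential rates of balls shrinking to $\mu$ then both tend to $-I(\mu)$. This gives the weak LDP, and lower semicontinuity of $I$, by \cite[Theorem 4.1.11]{DZ}. As $\M$ is compact, the full LDP follows and $I$ is good.

Lemma \ref{Ladm} settles the non-admissible $\mu$. For admissible $\mu$ with $s_\mu(1)<\infty$, we have
$$-J(\mu)\ =\ \Sigma(\mu)+\Phi(\mu)-m\int_0^1\log s_\mu(t)\,dt.$$
So \eqref{law}, Proposition \ref{Pcount} and Lemma \ref{Lnorm} give the following.

\begin{proposition}\label{PJ}
Let $\mu$ be admissible with $s_\mu(1)<\infty$. If $A_n\to\mu$, and \eqref{B} holds when $\gamma=\infty$, then $\limsup_nn^{-1}\log\Pr(G_n\in A_n)\leq-J(\mu)$. There are sets $A_n\to\mu$, satisfying \eqref{UI} when $\gamma=\infty$, for which $n^{-1}\log\Pr(G_n\in A_n)\to-J(\mu)$.
\end{proposition}

For $\gamma<\infty$ this gives \eqref{UB} and \eqref{LB}. \qed

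\section{Proofs of Theorem \ref{T1} for $\gamma=\infty$ and of Corollary \ref{C1}}\label{S3}

\subsection{The case $\gamma=\infty$}
It remains to prove \eqref{UB} and \eqref{LB} for admissible $\mu$. Write $\tau=\tau_\mu$. As $f$ is nondecreasing, $s_\mu$ is nondecreasing, and $S_{i,l}$ is nondecreasing along the construction. We realize $G_{\lfloor nt\rfloor}$ as the restriction of $G_n$ to its first $\lfloor nt\rfloor$ vertices, with in-ports renumbered in increasing order and birth times rescaled.

\medskip
{\it Step 1.} If $A_n\to\mu$ and $0<t<1$, then the restrictions of the networks in $A_n$ converge to $\mu^{[t]}$. To see this, let $G[t]$ denote the part of $G$ born by time $t$, and take $L\geq K$. The networks $G[t]^K$ and $(G^L[t])^K$ differ only in edges whose head has in-degree larger than $L$ in $G$ and at most $K$ in $G[t]$. By \eqref{mean}, there are on average at most $Km/L$ such edges per vertex, both for $G\in A_n$ and under $\mu$. Degrees are at most $K+m$, so the law of a ball of fixed radius changes by $O(1/L)$. For fixed $L$, the network $(G^L[t])^K$ is a $\mu$-almost surely continuous function of $G^L$. Let $n\to\infty$ and then $L\to\infty$.

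\medskip
{\it Step 2.} Let $T_n=S_{\lfloor nt\rfloor+1,1}$, which is the sum of $f$ over the in-degrees of $G_{\lfloor nt\rfloor}$. Suppose that $A_n\to\mu$, and that with positive $\mu$-probability $t_o>t$ and $d_o>0$. We claim that
\begin{equation}\label{freeze}
\lim_{M\to\infty}\limsup_nn^{-1}\log\Pr(G_n\in A_n,\ T_n>Mn)\ =\ -\infty.
\end{equation}
Indeed, for some $K$ and $\theta>0$ and all large $n$, each $G\in A_n$ has at least $\theta n$ edges in $G^K$ with tail $i>nt$. Declare step $(i,l)$ special if $S_{i,l}>Mn$ and the chosen head has current in-degree at most $K$. This has conditional probability at most $f(K)/M$, so \eqref{special} gives \eqref{freeze}.

\medskip
{\it Step 3.} We prove \eqref{UB}. Suppose first that vertices born after $\tau$ have out-edges with positive probability. Then Step 2 applies for some $t>\tau$. As $s_\mu(t)=\infty$, \eqref{Slsc} shows that $T_n/n\to\infty$ uniformly on $A_n$. So \eqref{UB} holds with $I(\mu)=\infty$.

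Otherwise, the bound is trivial if $\tau=0$, so take $0<t<\tau$. Since $c_\mu$ vanishes on $[0,\tau)$, vertices born in $(t,\tau)$ have $m$ out-edges, and Step 2 applies. By Step 1 and Proposition \ref{PJ}, applied to $G_{\lfloor nt\rfloor}$,
$$\limsup_nn^{-1}\log\Pr(G_n\in A_n,\ T_n\leq Mn)\ \leq\ -tJ(\mu^{[t]})$$
for each $M$. Combine this with \eqref{freeze} and take the supremum over $t$.

\medskip
{\it Step 4.} We prove \eqref{LB}, assuming that no vertex born after $\tau$ has an out-edge. For $0<t<\tau$, let $A'_N\to\mu^{[t]}$ be the sets given by Proposition \ref{PJ}. Consider the event that $G_{\lfloor nt\rfloor}\in A'_{\lfloor nt\rfloor}$ and that all later edges go to vertex $1$. By \eqref{B}, the other vertices have total attachment weight at most $Cn$ throughout. So the second requirement has conditional probability at least
$$\prod_{j=0}^{mn}\Big(1+\frac{Cn}{f(j)}\Big)^{-1}\ =\ e^{o(n)}.$$
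The last estimate follows by dominated convergence, as $f(j)/(j+1)$ is bounded below and tends to infinity. On this event, $U_n$ converges to the measure obtained from $\mu$ by deleting all edges whose tail is born after $t$. That measure tends to $\mu$ as $t\uparrow\tau$, so it lies in the interior of $O$ for $t$ near $\tau$. The lower limit in \eqref{LB} is then at least $-tJ(\mu^{[t]})\geq-I(\mu)$. If $\tau=0$, use the event that all edges go to vertex $1$. \qed

\subsection{Proof of Corollary \ref{C1}}
By Lemma \ref{Ltop}, the map $\pi$ is continuous on $\M$ at each $\mu$ with $c_\mu=0$. This gives the lower bounds in (a) and (b). If $\gamma=0$, all $\mu$ with $I(\mu)<\infty$ have $c_\mu=0$. Continuity at these points suffices for the contraction principle (see the remarks following \cite[Theorem 4.2.1]{DZ}), and (a) follows.

For (b), let $F$ be compact in the local weak topology. A finite graph has finitely many choices of directions and ports, and birth times lie in a compact set. Hence the sets $F_\delta=\{\mu:\pi(\mu)\in F,\ c_\mu\leq\delta\}$ are compact in the local weak topology, and so in $\M$. As $c_{U_n}=m/n$, Theorem \ref{T1} gives the upper bound $-\inf_{F_\delta}I$ for each $\delta>0$. By compactness and lower semicontinuity, $\inf_{F_\delta}I$ increases to $\inf_{F_0}I=\inf_F\bar I$ as $\delta\downarrow0$.

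When $\gamma>0$, the event that all edges go to vertex $1$ has probability at least $e^{-Cn}$. The corresponding neighborhood distributions have no locally weakly convergent subsequence. So exponential tightness fails, whereas an LDP with a good rate function on a Polish space would imply it.

For (c), by \eqref{mean} the law of $k_o$ under $\mu$ is a uniform $\ell^1$-limit of its laws under $\mu^K$, and hence is continuous on $\M$. Next, the adjacency matrices of $G\in\Hn$ and $G^K$ differ by a matrix of rank at most $2mn/K$. By interlacing, their spectral distribution functions differ by at most $2m/K$. The expected spectral measure of $\mu^K$ at the root is continuous in $\mu$, since its support is uniformly bounded and its moments are means of bounded local functions. On the closure of $\{U(G):G\in\bigcup_n\Hn\}$, these continuous maps converge uniformly in the L\'evy metric as $K\to\infty$. The limit is continuous and sends $U(G)$ to the spectral distribution of $G$. The contraction principle applies in both cases. \qed

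\section{Proof of Theorem \ref{T2}}\label{S4}

As in \cite{BMS}, we obtain existence of the pressure from an LDP and identify it by a differential equation. The equation here is in an auxiliary variable $x$, not in $\la$. The limit $\La(\la)$ exists by Corollary \ref{C1}(c) and Varadhan's lemma.

Under \eqref{affine}, the $S_{i,l}=(\beta+\gamma m)i+O(1)$ are deterministic. With $\rho_0=m/(\beta+\gamma m)$, their product is
\begin{equation}\label{Zn}
Z_n\ =\ (n!)^m(\beta+\gamma m)^{mn}e^{o(n)}\ =\ (mn)!\,\rho_0^{-mn}e^{o(n)}.
\end{equation}
Write $\varphi=\varphi_\la$, and define power series by
$$F_1\ =\ \varphi,\qquad F_{n+1}\ =\ \varphi\,F_n^{(m)},$$
where $F^{(q)}$ is the $q$th derivative. In the Leibniz rule, each derivative selects one of the earlier factors, just as each edge selects an earlier vertex. Thus $F_n(x)$ is the sum of $\prod_v\varphi^{(k_v)}(x)$ over all possible choices of heads in $G_n$. Since $\varphi^{(k)}(0)=w(k)e^{\la_k}$,
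$$F_n(0)\ =\ Z_n\,E\exp\Big\{\sum_v\la_{k_v}\Big\}.$$
Define $\rho(x)$ for $0\leq x<R$ by
$$\frac1{\rho(x)}\ =\ \limsup_n\Big(\frac{F_n(x)}{(mn)!}\Big)^{1/(mn)}.$$
Then $\La(\la)=-m\log(\rho(0)/\rho_0)$, and \eqref{pressure} follows from the next statement.

\begin{proposition}
For $0\leq x<R$, we have $\rho(x)=\int_x^R\varphi(y)^{-1/m}dy$.
\end{proposition}

\begin{proof}
When $\la=0$, we have $F_n(x)=Z_n\varphi_0(x)^n(1-\gamma x)^{-m(n-1)}$. A bounded $\la$ changes this by a factor between $C^{-n}$ and $C^n$, with $C$ independent of $x$. Hence $0<\rho(x)<\infty$, and $\rho(x)\to0$ as $x\uparrow R$. It therefore suffices to prove, for $0\leq x<y<R$, that
\begin{equation}\label{diff}
(y-x)\varphi(y)^{-1/m}\ \leq\ \rho(x)-\rho(y)\ \leq\ (y-x)\varphi(x)^{-1/m}.
\end{equation}

Write $g\preceq\tilde g$ for coefficientwise inequality of power series. If $g\succeq0$, then $\varphi g^{(q)}\preceq(\varphi g)^{(q)}$. By induction on $j$,
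\begin{equation}\label{sandwich}
\varphi^jF_n^{(mj)}\ \preceq\ F_{n+j}\ \preceq\ (\varphi^jF_n)^{(mj)}.
\end{equation}

Let $u=(y-x)\varphi(y)^{-1/m}$ and $0<z<\rho(y)$. For $g\succeq0$, Taylor's formula gives $g^{(q)}(x)\leq q!\,g(y)/(y-x)^q$. So the second inequality in \eqref{sandwich} yields
$$F_{n+j}(x)\ \leq\ (mj)!\,u^{-mj}F_n(y)\ \leq\ C(mj)!\,(mn)!\,u^{-mj}z^{-mn}.$$
Given $N$, take $j=\lfloor Nu/(z+u)\rfloor$ and $n=N-j$. The right side becomes $(mN)!\,(z+u)^{-mN}e^{o(N)}$. Thus $\rho(x)\geq z+u$, which proves the first inequality in \eqref{diff}.

For the other, let $\kappa=\varphi(x)^{1/m}$. We may assume $(y-x)/\kappa<\rho(x)$, and choose $z$ strictly between these numbers. By the first inequality in \eqref{sandwich},
$$F_n^{(mj)}(x)\ \leq\ C(mn+mj)!\,z^{-mn}(z\kappa)^{-mj}.$$
As $(k+1)a(k+1)\geq f_*a(k)$ and $\la$ is bounded, we have $\varphi\preceq C\varphi'$. Each $F_n$ is $\varphi$ times a series with nonnegative coefficients, so $F_n\preceq CF_n'$ with the same $C$. Rounding $q$ up to a multiple of $m$, we obtain for all $n$ and $q$ that
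$$F_n^{(q)}(x)\ \leq\ C(mn+m+q)!\,z^{-mn}(z\kappa)^{-q}.$$
Summing the Taylor series at $x$ gives
$$F_n(y)\ \leq\ C(mn+m)!\,z^{-mn}\Big(1-\frac{y-x}{z\kappa}\Big)^{-mn-m-1}.$$
Hence $\rho(y)\geq z-(y-x)/\kappa$. Letting $z\uparrow\rho(x)$ finishes the proof of \eqref{diff}.
\end{proof}

\begin{proof}[Conclusion of proof of Theorem \ref{T2}]
Let finitely many $\la_k$ be complex with $|\Im\la_k|<\pi/3$. Then $\Re\varphi_\la\geq\varphi_0/C$ on $[0,R)$, locally uniformly in these variables. So the integral in \eqref{pressure} is holomorphic in them, and it is positive at real points. This proves analyticity. By the G\"artner--Ellis theorem, any finitely many degree frequencies have as rate function the Legendre transform of their pressure. The Dawson--G\"artner theorem and uniqueness of rate functions then identify $I_{\deg}$ \cite[Theorems 2.3.6 and 4.6.1, Lemma 4.1.4]{DZ}.
\end{proof}

\section{Proof of Theorem \ref{T3}}\label{S5}

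The vector $X_n$ is an affine function of $U_n$. This function is continuous on $\M$, because by \eqref{mean} replacing $\mu$ with $\mu^K$ changes it by $O(1/K)$. So $X_n$ satisfies an LDP with a good rate function $\Psi$, and its pressure exists. If $I$ were convex, $\Psi$ would be convex. The same would hold, by the G\"artner--Ellis theorem, if the pressure were everywhere differentiable. It therefore suffices to prove \eqref{split}.

In this section we drop the numbering of in-edges. Then $\Pr(G_n=G)=w(G)/Z_n$, where $w(G)=\prod_vw(k_v)$. For $x\in\RR^2$, the LDP gives
$$\limsup_nn^{-1}\log\Pr(|X_n-x|\leq\delta_n)\ \leq\ -\Psi(x)\qquad\mbox{whenever }\delta_n\to0,$$
with convergence to $-\Psi(x)$ if $\delta_n\to0$ slowly enough.

\medskip
{\it Step 1.} We show that $\Psi(1,0)$ and $\Psi(0,1)$ are finite. Each of $D_1$ and $D_2$ has the form $\{i,j\}$ with $i<m<j$. Let $p$ be the law on $\{i,j\}$ with mean $m$. If the empirical in-degree distribution tends to $p$, then all but $o(n)$ edges have both endpoints with in-degree in $\{i,j\}$. So it is enough to check that $I_{\deg}(p)<\infty$. Rescaling $x$ by the factor $e^{(\la_i-\la_j)/(j-i)}$ gives
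$$\int_0^R\varphi_\la^{-1/m}\,dx\ \leq\ \int_0^\infty\frac{dx}{(a(i)e^{\la_i}x^i+a(j)e^{\la_j}x^j)^{1/m}}\ =\ Ce^{-(p_i\la_i+p_j\la_j)/m}.$$
Here $C$ does not depend on $\la$, and is finite since $i<m<j$. By Theorem \ref{T2}, $I_{\deg}(p)\leq m\log(C/\rho_0)$.

\medskip
{\it Step 2.} Fix $0<\theta<1$. If $n_1+n_2=n$ and $n_1/n\to\theta$, then by \eqref{Zn},
\begin{equation}\label{ratio}
\binom{n}{n_1}\frac{Z_{n_1}Z_{n_2}}{Z_n}\ =\ \exp\{-(m-1)\eta(\theta)n+o(n)\}.
\end{equation}
Partition the vertices into sets $V_1\ni1$ and $V_2$ of sizes $n_1$ and $n_2$. Place on them, in order, possible values $G'$ of $G_{n_1}$ and $G''$ of $G_{n_2}$, with $X(G')\to(1,0)$ and $X(G'')\to(0,1)$. Join the first vertex of $V_2$ to vertex $1$ by $m$ edges. The result $G$ is a possible value of $G_n$, with $X(G)\to(\theta,1-\theta)$ and $w(G)\geq f_*^mw(G')w(G'')$. As $G'$ and $G''$ are connected, $G$ and the first vertex of $V_2$ determine all the choices made. So each $G$ arises at most $n$ times. Summing and using \eqref{ratio}, we find that the left side of \eqref{split} is at most the right side.

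\medskip
{\it Step 3.} For the reverse inequality, consider the graphs $G$ with $|X(G)-(\theta,1-\theta)|\leq\delta_n$, where $\delta_n\to0$. All error terms below are uniform over these graphs. Let $V_1$ be the set of vertices with in-degree in $D_1$, and $V_2$ its complement, with sizes $n_1$ and $n_2$. Since $n_j\geq nX^j(G)$, we have $n_1=\theta n+o(n)$. Delete the $q=o(n)$ edges counted in neither coordinate of $X(G)$. This leaves graphs $H_1$ on $V_1$ and $H_2$ on $V_2$, whose vertices we relabel in increasing order.

Given $V_1$, $H_1$ and $H_2$, the missing out-ports are known. Restoring one edge, in all possible ways, multiplies the total weight by at most $\sum_vf(k_v)\leq Cn$. So the graphs $G$ with these data have total weight at most
\begin{equation}\label{restore}
(Cn)^qw(H_1)w(H_2).
\end{equation}

Let $q_j$ be the number of missing out-ports in $H_j$ at vertices other than the first, so that $q_1+q_2=q-m$. Complete $H_j$ to a possible value of $G_{n_j}$ by attaching these ports to earlier vertices. A port at vertex $i$ multiplies the total weight by at least $f_*(i-1)$, and each vertex has at most $m$ ports. Since $q_j=o(n)$, the completions have total weight at least
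\begin{equation}\label{complete}
w(H_j)\,(f_*/m)^{q_j}q_j!\ =\ w(H_j)\,n^{q_j}e^{o(n)}.
\end{equation}
A given graph is a completion of only $e^{o(n)}$ graphs $H_j$, as these are obtained from it by deleting $o(n)$ edges. In a completion of $H_j$, at most $2q$ vertices have a different in-degree than in $G$, and each of them meets at most $2m+2$ edges of $H_j$. Also $H_j$ has $mn_j-o(n)$ edges. Hence the completions of $H_1$ have $X\to(1,0)$, and those of $H_2$ have $X\to(0,1)$.

Combining \eqref{restore} and \eqref{complete}, there is $\delta_n'\to0$ such that the probability $\Pr(|X_n-(\theta,1-\theta)|\leq\delta_n)$ is at most
$$e^{o(n)}\sum_{n_1}\binom n{n_1}\frac{Z_{n_1}Z_{n_2}}{Z_n}\Pr\big(|X_{n_1}-(1,0)|\leq\delta'_n\big)\Pr\big(|X_{n_2}-(0,1)|\leq\delta'_n\big),$$
where the sum is over $|n_1/n-\theta|\leq\delta_n'$. With \eqref{ratio}, this completes the proof of \eqref{split}. \qed

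\section{Concluding remarks}\label{S6}

We mention three questions that are not settled here.

\medskip
1. {\it Removing the birth times.} The function $\bar I$ in Corollary \ref{C1} is an infimum over ways of directing and dating a unimodular tree. We have not shown that the optimal dating is unique. It would describe the most likely history of a graph with a given atypical shape.

\medskip
2. {\it Locating the transition.} Theorem \ref{T3} shows that a first-order transition occurs for each $m\geq2$, but does not locate it. We do not know whether the pressure of every bounded local statistic is analytic near the origin.

\medskip
3. {\it Other attachment rules.} The condition $f_*>0$ excludes Yule trees, in which a vertex stops receiving edges. Both Lemma \ref{Lnorm} and the treatment of old vertices in the lower bound would need changes there. For nonlinear $f$, we also have no closed form corresponding to \eqref{pressure}.

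\end{document}
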